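\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{discussion}[thm]{Discussion}
\numberwithin{equation}{section}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\Ded}{\mathsf{D}}
\newcommand{\low}[1]{\overrightarrow{#1}}
\newcommand{\upp}[1]{\overleftarrow{#1}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\stage}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title{Point-free Exponentiation from Two Dense Subgroups}
\author{Claude}
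\date{Autonomous unpublished manuscript}
\keywords{Constructive Analysis, Exponentiation, Logarithm, Point-free Topology, Ordered Groups}
\subjclass[2020]{Primary 26E40; Secondary 06F20, 18F70}

\begin{abstract}
We give a short proof of the theorem of Ng and Vickers that real exponentiation and logarithms, with their algebraic laws, can be constructed geometrically. The additive rationals and the multiplicative positive rationals are both dense in one discrete ordered group, the group of formal radicals. They therefore have the same cuts, which is to say that $\Reals\cong(0,\infty)$ as point-free ordered groups. Exponentiation and logarithms are multiplication and division read through this isomorphism. The argument also covers one-sided reals. It needs neither roots of reals nor gluing, and its only estimate is Bernoulli's inequality for rationals.
\end{abstract}
\maketitle

\section*{Introduction}

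Ng and Vickers~\cite{NV} constructed maps of point-free spaces
\begin{align*}
\exp\colon (0,\infty)\times\Reals&\longrightarrow(0,\infty), & (x,\zeta)&\longmapsto x^\zeta,\\
\log\colon (1,\infty)\times(0,\infty)&\longrightarrow\Reals, & (b,y)&\longmapsto\log_b(y),
\end{align*}
and proved that the first obeys the usual laws of exponents and that $\log_b$ is inverse to $b^{(-)}$, for one-sided reals as well as for Dedekind reals. Their construction is \emph{geometric}: it can be carried out in every Grothendieck topos and commutes with inverse image functors. The purpose of this paper is to prove the same theorem more simply.

The original proof enlarges the class of exponents by stages, from natural numbers through radicals and rationals to reals, and establishes the algebraic laws again at each stage. It then has to glue together separate constructions for $x\leq1$ and $x\geq1$. We instead do the arithmetic in a discrete group with decidable order, and pass to the reals once.\footnote{Throughout, $Q_+$ is the set of positive rationals and $\mathbb{N}_+$ the set of positive integers.}
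\begin{itemize}
\item[] \textbf{Step 1:} Show that an ordered group has the same cuts as any dense subgroup.
\item[] \textbf{Step 2:} Show that $(\Rat,+)$ and $(Q_+,\cdot)$ are dense subgroups of a single ordered group. This gives an isomorphism $E\colon\Reals\to(0,\infty)$ together with its inverse $\Lambda$.
\item[] \textbf{Step 3:} Put $x^\zeta:=E(\Lambda x\cdot\zeta)$ and $\log_b(y):=\Lambda y/\Lambda b$.
\end{itemize}

\smallskip\noindent
Step 3 is the textbook formula, and obtaining $E$ from the theory of ordered groups is also a classical idea~\cite{Holder,Bourbaki}. Our contribution is to arrange Steps 1 and 2 so that they are geometric and short. Beyond the general framework of point-free topology we assume only the basic arithmetic of the reals. No result of~\cite{NV} is used.

\paragraph{\textbf{Outline of Paper}} Section~\ref{sec:prelim} fixes the background and carries out Step 1, and Section~\ref{sec:rad} proves the density required in Step 2. The theorem of Ng and Vickers follows as Theorems~\ref{thm:exp} and~\ref{thm:log}, which contain Theorems 3.5 and 4.2 and Corollaries 3.7, 3.10 and 3.11 of~\cite{NV}. Their auxiliary one-sided exponentiations are recovered in Section~\ref{subsec:onesided}. Section~\ref{sec:comp} compares the proof with earlier work.

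\section{Preliminaries on Point-free Spaces and Cuts}\label{sec:prelim}

This section describes $\Reals$ and $(0,\infty)$ as two instances of one construction on ordered groups, and shows that the construction is unchanged by passing to a dense subgroup.

\subsection{Spaces and Maps}

\begin{conv}
A \emph{space} is given by a geometric theory, and its \emph{points} are the models of that theory in arbitrary Grothendieck toposes (or in bounded toposes over a base with natural numbers object). A \emph{map} is a geometric construction of points from points, and needs no separate proof of continuity; see~\cite{ViSpaces}. All our constructions are given by geometric formulae over sets built geometrically from $\mathbb{N}$, and all our arguments are intuitionistic. The word ``choose'' only eliminates an existential quantifier.
\end{conv}

\subsection{Cuts and Reals}

An \emph{ordered group} is a set $G$ with a commutative group structure, written multiplicatively, and an irreflexive, transitive, translation-invariant relation $<$ such that $a<b\lor a=b\lor b<a$. In particular, $<$ is decidable. A subgroup $H$ is \emph{dense} if whenever $g<g'$ in $G$, there is $h\in H$ with $g<h<g'$.

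\begin{defi}\label{def:cuts} Let $G$ be an ordered group.
\begin{enumerate}[label=(\roman*)]
\item A \emph{lower cut} is a subset $L\subseteq G$ such that $a\in L\Leftrightarrow\exists a'\in L.\ a<a'$.
\item An \emph{upper cut} is a subset $R\subseteq G$ such that $a\in R\Leftrightarrow\exists a'\in R.\ a'<a$.
\item A \emph{Dedekind cut} is a pair $x=(L_x,R_x)$, consisting of a lower and an upper cut that are inhabited, disjoint and \emph{located}: $a<b\Rightarrow a\in L_x\lor b\in R_x$.
\end{enumerate}
These axioms are geometric, so they define spaces $\low{G}$, $\upp{G}$ and $\Ded(G)$. For Dedekind cuts, $x<y$ means that $R_x$ \emph{meets} $L_y$, i.e.\ that $R_x\cap L_y$ is inhabited. The \emph{product} of two lower cuts is the lower cut $LL':=\{aa'\mid a\in L,\ a'\in L'\}$, and likewise for upper cuts.
\end{defi}

\begin{exa}[The reals]\label{exa:reals}
For $G=(\Rat,+)$ these are, by definition, the lower, upper and Dedekind reals:
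\[\low{\Rat}=\low{[-\infty,\infty]},\qquad \upp{\Rat}=\upp{[-\infty,\infty]},\qquad \Ded(\Rat)=\Reals.\]
For $G=(Q_+,\cdot)$, discarding the non-positive rationals from a cut gives the identifications
\[\low{[0,\infty]}=\low{Q_+},\qquad \upp{[0,\infty]}=\upp{Q_+},\qquad (0,\infty)=\Ded(Q_+).\]
To recover a lower real from a lower cut of $Q_+$, put back the negative rationals, and also $0$ if the cut is inhabited. Upper cuts are unchanged.
\end{exa}

We take the following arithmetic as known; see~\cite{BT,Raynaud}, and~\cite[\S5]{Manuell} for another point-free construction of the ring structure.

\begin{fact}[Arithmetic]\label{fact:arith}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Reals$ is a commutative ring extending $\Rat$, with the usual rules for adding and multiplying inequalities, and $(0,\infty)$ is a group under multiplication. All the operations are maps.
\item Addition on $\Reals=\Ded(\Rat)$ and multiplication on $(0,\infty)=\Ded(Q_+)$ are given, on lower and upper parts, by the product of cuts of the respective group.
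\item For $c,z\in\Reals$ and $q\in\Rat$, we have $q<cz$ iff there are rationals $a<c<a'$ and $b<z<b'$ with $q<\min(ab,ab',a'b,a'b')$. Dually for $cz<q$.
\item On $\low{[0,\infty]}$ and on $\upp{[0,\infty]}$, multiplication is commutative and associative, has unit $1$, and distributes over addition. Also $0\cdot\xi=0$ when $\xi$ is inhabited as a cut of $\Rat$.
\end{enumerate}
\end{fact}

Items (iii) and (iv) are needed only for the statements about one-sided reals.

\subsection{Restricting to a Dense Subgroup}

\begin{lem}[Restriction Lemma]\label{lem:restrict}
Let $H$ be a dense subgroup of an ordered group $G$. Intersection with $H$ gives isomorphisms of spaces
\[\low{G}\cong\low{H},\qquad\upp{G}\cong\upp{H},\qquad\Ded(G)\cong\Ded(H).\]
The first two preserve products, and preserve and reflect inclusion and inhabitedness. The third preserves and reflects $<$.
\end{lem}

\begin{proof}
We treat lower cuts; for upper cuts, reverse the order. If $L$ is a lower cut of $G$, then
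\begin{equation}\label{eq:cofinal}
g\in L\iff\exists h\in L\cap H.\ g<h.
\end{equation}
Indeed, given $g<g'\in L$, density supplies $h\in H$ between them, and then $h\in L$.

\stage{Step 1: The inverse.}
By~\eqref{eq:cofinal}, $L\cap H$ is a lower cut of $H$, inhabited iff $L$ is. For a lower cut $K$ of $H$, put $\down K:=\{g\in G\mid\exists h\in K.\ g<h\}$. The axiom for $K$ says exactly that $\down K\cap H=K$. In particular $K\subseteq\down K$, so $\down K$ is a lower cut of $G$. Finally, \eqref{eq:cofinal} says that $\down(L\cap H)=L$. Both constructions are geometric and preserve inclusion.

\stage{Step 2: Products.}
Clearly $(L\cap H)(L'\cap H)\subseteq LL'\cap H$. Conversely, let $h=gg'\in H$ with $g\in L$ and $g'\in L'$. Choose $k\in L\cap H$ above $g$. Then $k^{-1}h<g'$, so $h=k\cdot k^{-1}h$ lies in $(L\cap H)(L'\cap H)$.

\stage{Step 3: Dedekind cuts.}
If $g$ lies in both a lower cut $L$ and an upper cut $R$, then so does the $h$ given by~\eqref{eq:cofinal}. Hence $R$ meets $L$ iff $R\cap H$ meets $L\cap H$, which deals with both disjointness and $<$. Locatedness obviously passes from $G$ to $H$. For the converse, given $g<g'$, choose $h,h'\in H$ with $g<h<h'<g'$. Then $h\in L$ implies $g\in L$, and $h'\in R$ implies $g'\in R$.
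\end{proof}

\section{Formal Radicals}\label{sec:rad}

We now construct an ordered group containing both $(\Rat,+)$ and $(Q_+,\cdot)$. It is obtained from $Q_+$ just as $\Rat$ is obtained from $\mathbb{Z}$, and no real number occurs in this section.

\begin{defi}\label{def:rad}
Let $\Rad$ be the quotient of $Q_+\times\mathbb{N}_+$ that identifies $(s,n)$ with $(t,k)$ when $s^k=t^n$. We write $\sqrt[n]{s}$ for the class of $(s,n)$. Since $\sqrt[n]{s}=\sqrt[nk]{s^k}$, any finitely many elements can be written with a common index $n$, and we define
\[\sqrt[n]{s}\cdot\sqrt[n]{t}:=\sqrt[n]{st},\qquad\qquad \sqrt[n]{s}<\sqrt[n]{t}\;:\Longleftrightarrow\;s<t.\]
\end{defi}

For $k\geq1$, the function $s\mapsto s^k$ is a strictly increasing endomorphism of $Q_+$. So the identification is an equivalence relation, and the product and order do not depend on the common index. Each axiom of ordered groups mentions finitely many elements, and is therefore inherited from $Q_+$. The ordered group $\Rad$ contains copies of $(Q_+,\cdot)$ and $(\Rat,+)$, by the strictly increasing homomorphisms
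\[s\longmapsto\sqrt[1]{s}\qquad\text{and}\qquad \frac mn\longmapsto\sqrt[n]{2^m}\quad(m\in\mathbb{Z},\ n\in\mathbb{N}_+).\]

\begin{lem}[Density Lemma]\label{lem:dense}
Both subgroups are dense in $\Rad$.
\end{lem}

\begin{proof}
Recall Bernoulli's inequality $(1+d)^k\geq1+kd$ for rational $d>-1$, which follows by induction on $k$. It shows that the powers of a rational $c>1$ are unbounded. Consequently, for $c,s,t\in Q_+$,
\begin{equation}\label{eq:step}
1<c<t/s\implies\exists m\in\mathbb{Z}.\ s<c^m<t.
\end{equation}
To see this, choose $k$ with $c^{-k}<s<c^k$. A finite search finds $m$ with $c^{m-1}\leq s<c^m$, and then $c^m\leq cs<t$. Now suppose $\sqrt[n]{s}<\sqrt[n]{t}$.

\smallskip
\textbf{The subgroup $\Rat$:} Choose $k\geq1$ with $2<t^k/s^k$. By~\eqref{eq:step} there is $m$ with $s^k<2^m<t^k$, that is, $\sqrt[n]{s}<\sqrt[nk]{2^m}<\sqrt[n]{t}$.

\smallskip
\textbf{The subgroup $Q_+$:} Put $\delta:=(1-s/t)/(2n)$ and $u:=(1-\delta)^{-1}>1$. By Bernoulli's inequality, $u^{-n}\geq1-n\delta>s/t$. By~\eqref{eq:step} with $c=u^n$ there is $m$ with $s<u^{mn}<t$, that is, $\sqrt[n]{s}<u^m<\sqrt[n]{t}$.
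\end{proof}

\section{Real Exponents}\label{sec:exp}

Following~\cite{NV}, we call the laws to be proved the \emph{Basic Equations}:
\begin{align}
x^{\zeta+\zeta'}&=x^\zeta x^{\zeta'}, & x^0&=1,\label{eq:BE1}\\
x^{\zeta\zeta'}&=(x^\zeta)^{\zeta'}, & x^1&=x,\label{eq:BE2}\\
(xy)^\zeta&=x^\zeta y^\zeta, & 1^\zeta&=1.\label{eq:BE3}
\end{align}
All of them come from the following isomorphism.

\begin{prop}\label{prop:iso}
There is an isomorphism of point-free groups $E\colon(\Reals,+)\to((0,\infty),\cdot)$ that preserves and reflects $<$. On lower and upper parts it is given by isomorphisms
\[E\colon\low{[-\infty,\infty]}\to\low{[0,\infty]}\qquad\text{and}\qquad E\colon\upp{[-\infty,\infty]}\to\upp{[0,\infty]}\]
that take sums to products, and preserve and reflect inclusion and inhabitedness.
\end{prop}

\begin{proof}
By the Density Lemma, the Restriction Lemma applies to both subgroups of $\Rad$:
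\[\Reals=\Ded(\Rat)\;\cong\;\Ded(\Rad)\;\cong\;\Ded(Q_+)=(0,\infty),\]
and likewise for lower and upper cuts. The composites preserve the product of cuts, so by Fact~\ref{fact:arith}(ii) the displayed one is a group homomorphism.
\end{proof}

In each case we write $\Lambda$ for the inverse of $E$. These are the exponential and logarithm to base $2$. Explicitly, with $s$ ranging over $Q_+$ and $m/n$ over $\Rat$ (where $n>0$),
\[
s<E\zeta\iff\exists\,\tfrac mn<\zeta.\ s^n<2^m,
\qquad\qquad
\tfrac mn<\Lambda x\iff\exists\, s<x.\ 2^m<s^n,
\]
and the upper parts are obtained by reversing these inequalities.

\subsection{Dedekind Base and Exponent}

\begin{thm}\label{thm:exp}
The formula
\begin{equation}\label{eq:exp}
x^\zeta:=E(\Lambda x\cdot\zeta)
\end{equation}
defines a map $\exp\colon(0,\infty)\times\Reals\to(0,\infty)$ satisfying the Basic Equations. It is strictly increasing in $\zeta$ when $x>1$, and strictly decreasing when $x<1$. It is strictly increasing in $x$ when $\zeta>0$, and strictly decreasing when $\zeta<0$.
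\end{thm}

\begin{proof}
It is a composite of maps. Put $\lambda=\Lambda x$ and $\mu=\Lambda y$, so that $\Lambda(x^\zeta)=\lambda\zeta$. The isomorphism $\Lambda$ turns \eqref{eq:BE1}--\eqref{eq:BE3} into the ring laws
\begin{equation}\label{eq:ring}
\begin{aligned}
\lambda(\zeta+\zeta')&=\lambda\zeta+\lambda\zeta', &\qquad \lambda\cdot0&=0,\\
\lambda(\zeta\zeta')&=(\lambda\zeta)\zeta', & \lambda\cdot1&=\lambda,\\
(\lambda+\mu)\zeta&=\lambda\zeta+\mu\zeta, & 0\cdot\zeta&=0.
\end{aligned}
\end{equation}
Similarly, the monotonicity claims say that multiplication by a positive real preserves $<$ and multiplication by a negative real reverses it.
\end{proof}

The next proposition is not needed for the construction. It confirms that our map is the same as that of~\cite{NV}.

\begin{prop}[Uniqueness]\label{prop:unique}
If a map $f\colon(0,\infty)\times\Reals\to(0,\infty)$ satisfies $f(x,\zeta+\zeta')=f(x,\zeta)f(x,\zeta')$ and $f(x,1)=x$, then $f=\exp$.
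\end{prop}

\begin{proof}
The map $\varphi(x,\zeta):=\Lambda f(x,\zeta)-\Lambda x\cdot\zeta$ is additive in $\zeta$ and vanishes at $\zeta=1$, hence at every rational $\zeta$. The open $\varphi<0\lor0<\varphi$ is a join of rectangles $U\times(q,r)$ with $q<r$ rational. Pulling back along $x\mapsto(x,\frac{q+r}2)$ shows that each $U$ is empty. So the open is empty, and $\varphi=0$ by locatedness.
\end{proof}

\subsection{One-Sided Base or Exponent}\label{subsec:onesided}

Since $E$ and $\Lambda$ are already defined on one-sided reals, formula~\eqref{eq:exp} makes sense whenever the product in it does. For a Dedekind real $c\geq0$ and a lower real $\xi$, put
\[c\cdot\xi=\xi\cdot c:=\bigcup_{p\in\xi}L_{cp}.\]
When $\xi\geq0$ this is the ordinary product of $L_c$ and $\xi$. For upper reals, here and in the next lemma, replace $L$ by $R$.

\begin{lem}\label{lem:scale}
Let $c,c'\geq0$ and $z$ be Dedekind reals, and $\xi,\xi'$ lower reals. Then $c\cdot L_z=L_{cz}$, and
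\begin{align*}
c\cdot(c'\cdot\xi)&=(cc')\cdot\xi, & 1\cdot\xi&=\xi,\\
c\cdot(\xi+\xi')&=c\cdot\xi+c\cdot\xi', & (c+c')\cdot\xi&=c\cdot\xi+c'\cdot\xi.
\end{align*}
If $\xi$ is inhabited, then so is $c\cdot\xi$, and $0\cdot\xi=L_0$.
\end{lem}

\begin{proof}
If $p<z$ then $cp\leq cz$, so $c\cdot L_z\subseteq L_{cz}$. Conversely, let $q<cz$ be witnessed by $a,a',b,b'$ as in Fact~\ref{fact:arith}(iii), and choose a rational $p$ with $b<p<z$. The same witnesses give $q<cp$.

Now $\xi=\bigcup_{p\in\xi}L_p$, and both $c\cdot(-)$ and addition distribute over unions. So the four equations reduce to the case $\xi=L_p$, $\xi'=L_{p'}$, where they are ring laws of $\Reals$. (In the last one, the two occurrences of $\xi$ on the right contribute two rationals, which we replace by their maximum.) The final sentence is immediate from the definition. The upper case is dual.
\end{proof}

This lemma is all that Section~\ref{sec:log} needs. It also yields the maps of Proposition 3.4 and Theorems 3.9 and 3.12 of~\cite{NV}.

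\begin{prop}\label{prop:onesided}
Formula~\eqref{eq:exp} defines maps
\begin{align*}
\textup{(a)}&& [1,\infty)\times\low{[-\infty,\infty]}&\to\low{[0,\infty]},
 & [1,\infty)\times\upp{[-\infty,\infty]}&\to\upp{[0,\infty]},\\
\textup{(b)}&& \low{(0,\infty]}\times[0,\infty)&\to\low{(0,\infty]},
 & \upp{[0,\infty)}\times[0,\infty)&\to\upp{[0,\infty)},\\
\textup{(c)}&& \low{[1,\infty]}\times\low{[0,\infty]}&\to\low{[1,\infty]},
 & \upp{[1,\infty]}\times\upp{[0,\infty]}&\to\upp{[1,\infty]},
\end{align*}
which agree with $\exp$ on Dedekind arguments. The Basic Equations hold whenever both sides are defined, provided that the cut $x$ is inhabited in $x^0=1$ and the cut $\zeta$ is inhabited in $1^\zeta=1$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:iso}, $x\geq1$ iff $\Lambda x\geq0$, and $x$ is an inhabited cut of $Q_+$, as required in (b), iff $\Lambda x$ is inhabited. So $\Lambda x\cdot\zeta$ is a product as in Lemma~\ref{lem:scale} in cases (a) and (b), and as in Fact~\ref{fact:arith}(iv) in case (c), and $x^\zeta$ lies in the stated codomain. These products extend the Dedekind product. By the same two results they satisfy~\eqref{eq:ring}, with the stated provisos for multiplication by $0$.
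\end{proof}

\begin{rem}
As $E$ preserves unions, the lower map in (a) is $x^\zeta=\sup_{p<\zeta}x^p$ with $p$ rational, and dually for the upper map, just as in~\cite{NV}.

The provisos are forced by continuity, so they must be understood in~\cite{NV} too. For instance, any extension of $\exp$ to lower exponents has $x^{-\infty}\leq x^{-n}$ for all $n$, so $x^{-\infty}=0$ for $x>1$. The open $\frac12<x^{-\infty}$ of $[1,\infty)$ then contains no rational $x>1$, and so cannot contain $1$. Similarly, for upper reals, $\infty^0=\inf_{q>0}\infty^q=\infty$.
\end{rem}

\section{Logarithms}\label{sec:log}

Let $b\in(1,\infty)$. Then $\Lambda b$ is a positive Dedekind real, and so has a positive inverse.

\begin{thm}\label{thm:log}
The formula $\log_b(y):=(\Lambda b)^{-1}\cdot\Lambda y$ defines a map
\[\log\colon(1,\infty)\times(0,\infty)\to\Reals,\]
which on lower and upper parts is given by maps
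\[(1,\infty)\times\low{[0,\infty]}\to\low{[-\infty,\infty]}\qquad\text{and}\qquad(1,\infty)\times\upp{[0,\infty]}\to\upp{[-\infty,\infty]}.\]
In all three cases, $b^{\log_b(y)}=y$ and $\log_b(b^\zeta)=\zeta$.
\end{thm}

\begin{proof}
Each is a composite of maps. With $c=\Lambda b$, we have
\[b^{\log_b(y)}=E\big(c\cdot(c^{-1}\cdot\Lambda y)\big)=y,\qquad\qquad\log_b(b^\zeta)=c^{-1}\cdot(c\cdot\zeta)=\zeta.\]
This uses the ring laws for Dedekind reals, and Lemma~\ref{lem:scale} for one-sided reals. The identity $c^{-1}\cdot L_z=L_{c^{-1}z}$ of that lemma, with its dual, shows that the one-sided maps give the two parts of the Dedekind one.
\end{proof}

\begin{rem}
On Dedekind reals the same formula serves for $b\in(0,1)$. The laws $\log_b(yy')=\log_b(y)+\log_b(y')$ and $\log_b(y^\zeta)=\zeta\log_b(y)$, and the change-of-base rule, can be read off from it.
\end{rem}

\section{Comparisons with Earlier Work}\label{sec:comp}

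\subsection{The Original Proof}

In~\cite{NV} the Dedekind axioms are checked separately for integer powers, roots, real powers and logarithms (Propositions 2.5 and 2.8, Theorems 3.5 and 4.2), and a Lifting Lemma is applied four times. The gluing at $x=1$ rests on Vermeulen's theory of proper maps~\cite{Verm}. The law $(xy)^\zeta=x^\zeta y^\zeta$ does not pass directly through the gluing, and needs a further argument with one-sided bases, exponentiability of $(0,\infty)$ and complemented subspaces.

Here Lemmas~\ref{lem:restrict} and~\ref{lem:dense} replace all of this. The Dedekind axioms are checked once, without any arithmetic, and the exponential arrives together with its inverse. The two halves of the Density Lemma do have counterparts in~\cite{NV}: Lemma 2.3, and Lemma 4.1 for $b=2$. Both are proved there by bounding the differences of consecutive terms in a finite sequence. Using ratios instead reduces them to the single observation~\eqref{eq:step}.

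\begin{discussion}[Why no gluing is needed]
The change in monotonicity of $x^\zeta$ at $x=1$ becomes the change in sign of the factor $\Lambda x$, and the product of reals is defined uniformly in the signs (Fact~\ref{fact:arith}(iii)). We thus rely on signed multiplication, which the construction in~\cite{NV} avoids. This is no extra assumption for the theorem, since the law $x^{\zeta\zeta'}=(x^\zeta)^{\zeta'}$ cannot be stated without it.
\end{discussion}

\subsection{Other Approaches}

One could start from the power series for $e^x$, or from $\int_1^x dt/t$. The first route needs convergence estimates and products of series, and the second a point-free theory of integration. In either case the inverse map remains to be constructed. Vickers~\cite{ViFTC} develops the integral and uses it to differentiate exponentials and logarithms, taking those maps from~\cite{NV}. Alternatively, one could build the functions in Bishop's analysis and transfer them by Palmgren's embedding of locally compact metric spaces into locales~\cite{Palmgren}, which needs both that analysis and the embedding theorem. We know of no point-free proof that requires as little as the one given here.

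The ideas behind our proof are old. Locating $\log_2s$ by comparing $s^n$ with $2^m$ is Eudoxus' definition of ratio (Euclid, \emph{Elements}, Book V) applied to a multiplicative group. It underlies H\"older's theorem on Archimedean magnitudes~\cite{Holder}, and Bourbaki~\cite[Ch.~V]{Bourbaki} derives exponentials and logarithms from an isomorphism $\Reals\cong(0,\infty)$ obtained in this spirit. A recent essay of Yiannopoulos~\cite{Yia} likewise presents these functions as arising from the Dedekind completion of the lattice of prime exponents. That a dense subset of a linear order has the same cuts is standard, and the one-sided part of the Restriction Lemma is a change of basis for rounded ideal completions~\cite{Smyth,ViInfo}.

The usual proofs in H\"older's tradition appeal to trichotomy of the given magnitudes and to least upper bounds, and the Dedekind reals have neither constructively. Fixing the rational base $2$ and working in $\Rad$ makes every comparison in Lemma~\ref{lem:dense} decidable, and the isomorphism is then just a restriction of cuts. This is what makes the classical idea geometric.

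\end{document}
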